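\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bk}{\Bbbk}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\Iw}{\mathrm{I}}
\newcommand{\Loop}{\mathcal{L}}
\newcommand{\si}{{\frac{\infty}{2}}}
\newcommand{\Gaits}{\mathrm{Ga}^\si}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\pH}{{}^{\mathrm{p}}\mathcal{H}}
\newcommand{\RGc}{R\Gamma_{\mathrm{c}}}
\newcommand{\Sat}{\mathrm{Sat}}
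\newcommand{\CT}{\mathrm{CT}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Wt}{\mathrm{Wt}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Costalks of the Gaitsgory sheaf by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Achar--Dhillon--Riche that expresses the stalks and costalks of the Gaitsgory sheaf in terms of Kostant's partition function. The proof rests on the geometric Satake equivalence and a computation for $\mathrm{GL}_2$. It uses neither the Mirkovi\'c--Vilonen conjecture nor the Lusztig--Kato formula, and it applies to coefficients of every characteristic, including the bad ones.
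\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the main theorem of~\cite{adr}, which describes the restrictions of the Gaitsgory sheaf to the semiinfinite orbits of an affine Grassmannian. We prove it with fewer tools, and without its assumption on the coefficients.

\subsection{Stalks and costalks of the Gaitsgory sheaf}

Let $G$ be a connected reductive group with affine Grassmannian $\Gr$, and let $\bk$ be a field of coefficients. Each dominant coweight $\mu$ determines a costandard spherical perverse sheaf $\cI_*(\mu)$ on $\Gr$. Suitably translated and shifted, these sheaves form an inductive system, whose colimit
\[
\Gaits = \colim_{\mu} \, z^{-\mu} \cdot \cI_*(\mu)[\la \mu, 2\rho \ra]
\]
was introduced by Gaitsgory~\cite{gaitsgory} under the name of semiinfinite intersection cohomology sheaf.

Let $\cP(\gamma,q)$ be the $q$-analogue of Kostant's partition function. Theorem~\ref{thm:main} says that the restriction of $\Gaits$ to the semiinfinite orbit labelled by $\nu$ sits in degree $0$ and has rank $\cP(-\nu,1)$, and that its corestriction has Poincar\'e polynomial $\cP(-\nu,q^2)$. In characteristic $0$ this is due to Gaitsgory. Achar--Dhillon--Riche~\cite[Theorem~8.2]{adr} prove the first formula for all $\bk$, and the second when $\mathrm{char}(\bk)$ is good for $G$; in bad characteristic they determine the corestrictions in degrees $0$ and $1$. The remaining case is recorded as an open question in~\cite[\S 1.2]{adr2}.

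\subsection{The known proof}

In~\cite{adr} the costalk formula is deduced from two substantial theorems. The first is the corrected Mirkovi\'c--Vilonen conjecture, proved in~\cite{arider,mr} by means of parity sheaves and coherent sheaves for the dual group. It says that the costalks of $\cI_*(\mu)$ have the same dimensions in good characteristic as in characteristic $0$, a statement that fails in bad characteristic~\cite{juteau}. The second is the Lusztig--Kato formula~\cite{lusztig,kato} for these dimensions in characteristic $0$. The passage to the colimit and the computation of stalks involve, in addition, Raskin's equivalence, the Wakimoto filtration of central sheaves, and the simple objects for a perverse t-structure on semiinfinite sheaves. This framework has since been extended to parabolic subgroups by Riche--Situ~\cite{rs}.

None of these results is needed below. What we take from the literature is the geometric Satake equivalence, its compatibility with Levi subgroups, Braden's theorem, and textbook properties of Weyl modules; see~\S\ref{ss:spherical}.

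\subsection{Crossing the walls one at a time}

Let $\Iw$ be the standard Iwahori subgroup. Up to a shift, the stalk of a spherical sheaf at the point labelled by $y$ is its cohomology along the orbit of this point under $z^x \Iw z^{-x}$, for \emph{any} coweight $x$ such that $x$ and $y-x$ are dominant. The proof exploits this freedom in the choice of $x$.

For a convolution product with many factors, this cohomology is built from contributions indexed by paths from $0$ to $y$. If $y$ is close to the highest weight, all the relevant paths stay near a line segment. We place $x$ so that this segment meets the root hyperplanes through $x$ at widely separated points. Each step of a path then sees at most one root, so that its contribution can be computed in $\mathrm{GL}_2$. All contributions turn out to lie in even degrees, and crossing the hyperplane of a root $\alpha$ multiplies their generating series by
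\[
c_\alpha = \frac{1-e^{\alpha^\vee}}{1-q^2 e^{\alpha^\vee}}.
\]
Finally, the costalks of $\Gaits$ are retracts of costalks of such convolution products. Hence they also lie in even degrees, and a second choice of $x$ determines their dimensions.

\subsection{Relation with other work}

Several ingredients have a history. Cohomology along orbits of conjugates of $\Iw$ is a hyperbolic localization involving loop rotation. Patimo~\cite{patimo}, following a suggestion of Williamson, uses such functors (with rational coefficients) to pass from weight spaces to stalks by crossing walls. Cutting convolution varieties into pieces indexed by paths is familiar from~\cite{np,gl}, and proving parity vanishing through convolution products is the strategy of~\cite{jmw}. A different reduction of costalks to rank one, by equivariant localization in characteristic $0$, appears in~\cite{gr}. The product of the $c_\alpha$ is modelled on the Gindikin--Karpelevich formula and its classical proof by reduction to rank one, see e.g.~\cite[\S 1]{bfk}. The point which seems to be new is to combine a long convolution product with a generic choice of $x$.

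\subsection{Contents}

Section~\ref{sec:sheaves} fixes notation and states the results that we quote. Section~\ref{sec:Iwahori} studies cohomology along Iwahori orbits, and Section~\ref{sec:long} applies it to long convolution products. The theorem is stated and proved in Section~\ref{sec:Gaits}.

\section{Sheaves on the affine Grassmannian}
\label{sec:sheaves}

\subsection{Sheaves}

Our setting is that of~\cite{adr}. The base field $\F$ is algebraically closed. We use either sheaves for the analytic topology, with $\F=\C$ and $\bk$ any field, or \'etale sheaves, with $\bk$ a finite extension or an algebraic closure of $\F_\ell$ or $\Q_\ell$ and $\ell$ invertible in $\F$. Apart from the colimits and averages in Section~\ref{sec:Gaits}, which live in the ind-completed category, all complexes are bounded, constructible, and supported on a variety of finite type. Supports are always closed.

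A complex $V$ of vector spaces with finite-dimensional cohomology is called \emph{even} if it has no cohomology in odd degrees. We set $\mathrm{p}(V)=\sum_n \dim \mathsf{H}^{-n}(V) \cdot q^n$. An iterated extension of even complexes is even, and its polynomial $\mathrm{p}$ is the sum of theirs.

\subsection{Orbits}
\label{ss:orbits}

Let $G$ be a connected reductive group over $\F$. We assume that $G$ is not a torus, since otherwise $\Gaits$ is a skyscraper sheaf and there is nothing to prove. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Let $\fR_+$ be the set of roots of $U$, and $2\rho$ their sum. Let $\bY=X_*(T)$, and let $\bY_+$ be the subset of dominant coweights. We write $\nu \preceq \eta$ if $\eta-\nu$ is a sum of positive coroots, and set $\hgt(\gamma)=\la \gamma,\rho\ra$. A coweight is \emph{sufficiently dominant} if its pairings with all positive roots are large enough. The polynomials $\cP(\gamma,q)$ are defined by
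\[
K(q) := \prod_{\alpha \in \fR_+} (1-q e^{\alpha^\vee})^{-1} = \sum_{\gamma \in \bY} \cP(\gamma,q) \, e^\gamma .
\]

Let $\cO=\F[\![z]\!]$, write $\Loop$ and $\Loop^+$ for loop and arc groups, and let $\Gr=\Loop G/\Loop^+G$. For $\nu \in \bY$ we denote by $L_\nu \in \Gr$ the image of $z^\nu$, and by $\Gr^\nu$, $\rS_\nu$, $\rS^-_\nu$ its orbits under $\Loop^+G$, $\Loop U$, $\Loop U^-$ respectively. A subset of $\Loop U$ is \emph{bounded} if the coordinates of its elements have poles of bounded order; it is then contained in $z^{-\mu} \Loop^+U z^\mu$ for all sufficiently dominant $\mu$. The ind-variety $\rS_\nu$ is the increasing union of the orbits of $L_\nu$ under these bounded subgroups. These orbits are affine spaces, and any subvariety of finite type of $\rS_\nu$ lies in one of them.

Recall from~\cite[\S 3]{mv} that
\begin{equation}
\label{eqn:closure}
\overline{\Gr^\lambda} \subset \overline{\rS_\lambda} = \bigsqcup_{\nu \preceq \lambda} \rS_\nu \qquad \text{for $\lambda \in \bY_+$,}
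\end{equation}
and that $\rS^-_\nu \cap \rS_\eta$ is empty unless $\nu \preceq \eta$. It is also well known that this intersection is of finite type, and equals $\{L_\nu\}$ if $\nu=\eta$.\footnote{If $u L_\eta = u_- L_\nu$, then $g=z^{-\nu}u_-^{-1}uz^\eta$ lies in $G(\cO)$. The big cell $U^-TU$ is the nonvanishing locus of a regular function $h$ on $G$ with $h(u_-tu)=(2\rho)(t)$. So the coordinates of the $U$-component $z^{-\eta}uz^\eta$ of $g$ lie in $h(g)^{-m}\cO$ for some fixed $m$, and $h(g)=z^{\la \eta-\nu,2\rho\ra}$. Both claims follow.}

\subsection{Spherical perverse sheaves}
\label{ss:spherical}

Let $k_\nu$ be the inclusion of $L_\nu$ in $\Gr$. For a complex $\cF$ on $\Gr$ we consider the normalized stalk, costalk and weight functors
\begin{gather*}
\St_\nu(\cF) = k_\nu^*\cF[-\la \nu,2\rho\ra], \qquad \Co_\nu(\cF) = k_\nu^!\cF[\la \nu,2\rho\ra], \\
\Wt_\nu(\cF) = \RGc(\rS_\nu,\cF)[\la \nu,2\rho\ra].
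\end{gather*}
The first two are exchanged by Verdier duality.

By a \emph{spherical} sheaf we mean an $\Loop^+G$-equivariant perverse sheaf on $\Gr$. For $\lambda \in \bY_+$, and $j$ the inclusion of $\Gr^\lambda$, the spherical sheaves
\[
\cI_!(\lambda) = \pH^0(j_!\underline{\bk}[\la \lambda,2\rho\ra]) \quad \text{and} \quad \cI_*(\lambda) = \pH^0(j_*\underline{\bk}[\la \lambda,2\rho\ra])
\]
are Verdier dual to each other. We will use the following three results.

\begin{enumerate}
\item[(A)] \emph{The Satake equivalence}~\cite{mv}; see also~\cite{br}. The convolution product $\star$ preserves spherical sheaves and commutes with Verdier duality. There is an equivalence $\Sat$ from spherical sheaves to finite-dimensional representations of the dual group $G^\vee_\bk$, such that $\Wt_\nu(\cF)$ is the weight space $\Sat(\cF)_\nu$ placed in degree $0$. It sends $\cI_!(\lambda)$ to the Weyl module $\sV(\lambda)$, and $\cI_*(\lambda)$ to the induced module with the same character.

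\item[(B)] \emph{Constant terms}~\cite[\S\S 5.3.27--5.3.31]{bd}, \cite[\S 1.15]{br}. Let $P=MN$ be a parabolic subgroup with Levi factor $M \supset T$, let $2\rho_N$ be the sum of the roots of $N$, and consider the maps $\Gr \xleftarrow{i} \Gr_P \xrightarrow{\pi} \Gr_M$. The map $i$ is bijective, and is an immersion on each connected component. For $\cF$ spherical, let $\CT_P(\cF)$ be $\pi_!i^*\cF$, shifted by $[\la y,2\rho_N\ra]$ on the component of $L_y$. Then $\CT_P(\cF)$ is spherical, and corresponds to the restriction of $\Sat(\cF)$ to the Levi subgroup $M^\vee_\bk$. (The references assume that $P \supset B$; the general case follows by Weyl group conjugation on both sides.)

\item[(C)] \emph{Braden's theorem}~\cite{braden}. For a $T$-equivariant complex $\cF$, the complex $\RGc(\rS_\nu,\cF)$ is isomorphic to the cohomology of the $!$-restriction of $\cF$ to $\rS^-_\nu$.
\end{enumerate}

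We also use three basic facts on Weyl modules, see~\cite[\S\S II.1.12, II.2.13, II.5.11]{jantzen}. The module $\sV(\lambda)$ is spanned by the Poincar\'e--Birkhoff--Witt (PBW) monomials in divided powers of negative root vectors, taken in any fixed order and applied to a highest weight vector. Any module generated by a highest weight vector of weight $\lambda$ is a quotient of $\sV(\lambda)$. Finally, Weyl's character formula holds, and gives for $\gamma \succeq 0$
\begin{equation}
\label{eqn:Weyl}
\dim \sV(\lambda)_{\lambda-\gamma} = \cP(\gamma,1) \qquad \text{if $\la \lambda,\alpha\ra \geq \hgt(\gamma)$ for all $\alpha \in \fR_+$.}
\end{equation}

\section{Cohomology along Iwahori orbits}
\label{sec:Iwahori}

\subsection{Definition and first properties}

Let $\Iw \subset \Loop^+G$ be the preimage of $B$, and set $\Iw_x = z^x\Iw z^{-x}$ for $x \in \bY$. The orbits of $\Iw_x$ on $\Gr$ are the affine spaces $\Iw_x L_y = z^x \Iw L_{y-x}$, for $y \in \bY$. We set $|y| = \sum_{\alpha \in \fR_+} |\la y,\alpha\ra|$ and
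\[
\Phi_{x,y}(\cF) = \RGc(\Iw_x L_y, \cF)\bigl[\,|y-x|-|x|\,\bigr].
\]

\begin{lem}
\label{lem:first}
Let $\cF$ be a spherical sheaf, and let $x,y \in \bY$.
\begin{enumerate}
\item
\label{it:support}
If $L_y$ is not in the support of $\cF$, then $\Phi_{x,y}(\cF)=0$.
\item
\label{it:stalk}
If $x$ and $y-x$ are dominant, then $\Phi_{x,y}(\cF) \cong \St_y(\cF)$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:support} The support is closed and stable under $T \times \Gm$, where $\Gm$ acts by loop rotation. Let $2\rho^\vee$ be the sum of the positive coroots. For $m \gg 0$ the cocharacter $(2\rho^\vee-mx,m)$ has positive weights on the affine root subgroups of $\Iw_x$, so it contracts $\Iw_xL_y$ to $L_y$. Hence this orbit does not meet the support.

\eqref{it:stalk} Since $y-x$ is dominant, $\Iw_xL_y = z^x\Loop^+Uz^{-x} \cdot L_y$ has dimension $|y-x|$. Since $x$ is dominant, this affine space lies in $\Gr^y$, where $\cF$ has constant cohomology sheaves. Thus $\RGc(\Iw_xL_y,\cF) \cong k_y^*\cF[-2|y-x|]$, and $|y-x|+|x|=\la y,2\rho\ra$.
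\end{proof}

\begin{lem}
\label{lem:paths}
For spherical sheaves $\cF_0,\dots,\cF_n$, the complex $\Phi_{x,y}(\cF_0 \star \cdots \star \cF_n)$ is an iterated extension of the complexes
\[
\bigotimes_{i=0}^{n} \Phi_{x-y_i,\,y_{i+1}-y_i}(\cF_i),
\]
one for each sequence $0=y_0,y_1,\dots,y_{n+1}=y$ in $\bY$ (almost all of them being zero).
\end{lem}

\begin{proof}
By induction we may assume that $n=1$. Let $m : \Loop G \times^{\Loop^+G} \Gr \to \Gr$ be the convolution map. By base change, we must compute the compactly supported cohomology of $\cF_0 \mathbin{\widetilde{\boxtimes}} \cF_1$ on $m^{-1}(\Iw_xL_y)$. We cut this space according to the orbit $\Iw_xL_{y_1}$ containing the first coordinate.

Choose a section $s$ of the orbit map $\Iw_x \to \Iw_xL_{y_1}$. Then $(a,b) \mapsto [s(a)z^{y_1}:b]$ identifies $\Iw_xL_{y_1} \times \Gr$ with the part of the twisted product lying over this orbit, and $\cF_0 \boxtimes \cF_1$ with $\cF_0 \mathbin{\widetilde{\boxtimes}} \cF_1$. The condition $s(a)z^{y_1}b \in \Iw_xL_y$ means that $b \in \Iw_{x-y_1}L_{y-y_1}$. We conclude by the K\"unneth formula, noting that the shifts add up.
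\end{proof}

\subsection{Reduction to a Levi subgroup}

For a Levi subgroup $M \supset T$, a superscript $M$ indicates the objects attached to $M$ and its Borel subgroup $B \cap M$.

\begin{lem}
\label{lem:Levi}
For each $\lambda \in \bY_+$ there is an integer $r(\lambda) \geq \la \lambda,2\rho\ra$ with the following property. If $P=MN$ is as in {\rm (B)} and $\la x,\beta\ra < -r(\lambda)$ for every root $\beta$ of $N$, then
\[
\Phi_{x,y}(\cI_!(\lambda)) \cong \Phi^M_{x,y}\bigl(\CT_P(\cI_!(\lambda))\bigr) \qquad \text{for all $y \in \bY$.}
\]
In particular, if $|\la x,\alpha\ra| > r(\lambda)$ for all $\alpha \in \fR_+$, then $\Phi_{x,y}(\cI_!(\lambda))$ is isomorphic to $\sV(\lambda)_y$ placed in degree $0$.
\end{lem}

\begin{proof}
There are finitely many $P$, so we may fix one. Set $Z=\overline{\Gr^\lambda}$. We have the Iwahori decomposition $\Iw_x = N_x^- \cdot N_x \cdot \Iw^M_x$, where $N_x=\Iw_x \cap \Loop N$ and $N^-_x$ is its analogue for the opposite parabolic subgroup. If $\la x,\beta\ra<-r$ for all roots $\beta$ of $N$, then $N_x^-$ lies in the $r$-th congruence subgroup of $\Loop^+G$, while $N_x$ contains the elements of $\Loop N$ whose root coordinates lie in $z^{-r}\cO$. Hence, for $r$ large:
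\begin{itemize}
\item $N_x^-$ acts trivially on $Z$;
\item $Z \subset N_x \cdot \Gr_M$.
\end{itemize}
For the second point, choose a Borel subgroup $TU' \subset P$. Then $Z$ meets finitely many orbits $\Loop U' \cdot L_\nu$, each in a variety of finite type, which is therefore swept out by a bounded subset of $\Loop U' = \Loop N \cdot \Loop(U' \cap M)$.

These two properties give, in turn, the equalities
\[
Z \cap \Iw_xL_y = Z \cap N_x\Iw^M_xL_y = Z \cap i\bigl(\pi^{-1}(\Iw_x^ML_y)\bigr).
\]
By base change, $\RGc(\Iw_xL_y,\cI_!(\lambda)) \cong \RGc(\Iw^M_xL_y,\pi_!i^*\cI_!(\lambda))$. By Lemma~\ref{lem:first}\eqref{it:support} it remains to compare the shifts for the finitely many $y$ with $L_y \in Z$. They agree for $r$ large, since then $|\la y-x,\beta\ra|-|\la x,\beta\ra| = \la y,\beta\ra$ for each root $\beta$ of $N$.

The last assertion is the case $M=T$.
\end{proof}

\subsection{Semisimple rank one}

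\begin{lem}
\label{lem:rank-one}
Assume that $\fR_+=\{\alpha\}$. Let $\eta \in \bY_+$ and $x \in \bY$, and set $m=\la \eta,\alpha\ra$ and $a=\la x,\alpha\ra$. For $y=\eta-k\alpha^\vee$ with $0 \leq k \leq m$, we have
\[
\Phi_{x,y}(\cI_!(\eta)) \cong
\begin{cases}
\bk & \text{if $a \leq -k$ or $a > m-k$;} \\
\bk[2k] & \text{if $0 \leq a \leq m-2k$.}
\end{cases}
\]
\end{lem}

\begin{proof}
Passing to the adjoint group induces universal homeomorphisms of Schubert varieties. We may therefore assume that $G=\mathrm{GL}_2$ and $\eta=(m,0)$, so that $y=(m-k,k)$ and $Z=\overline{\Gr^\eta}$ is the variety of lattices of colength $m$ in $\cO^2$. Let $u_{\pm\alpha}$ be the root subgroups. Then $u_\alpha(f)L_y$ lies in $Z$ iff $f \in z^{-k}\cO$, and $u_{-\alpha}(f)L_y$ lies in $Z$ iff $f \in z^{k-m}\cO$. Hence
\[
\rS_y \cap Z \cong z^{-k}\cO/z^{m-2k}\cO \cong \mathbb{A}^{m-k}, \qquad \rS^-_y \cap Z \cong z^{k-m}\cO/z^{2k-m}\cO \cong \mathbb{A}^k,
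\]
and $Z$ meets no semiinfinite orbits other than these.

We claim that $\cI_!(\eta) \cong \underline{\bk}_Z[m]$. The first formula shows that each $\Wt_\nu(\underline{\bk}_Z[m])$ is concentrated in degree $0$. By (A), the perverse cohomology sheaves of $\underline{\bk}_Z[m]$ in nonzero degrees have no weights, so they vanish. The restriction of $\underline{\bk}_Z[m]$ to $Z \smallsetminus \Gr^\eta$ lies in perverse degrees $\leq -2$, since this subvariety has dimension at most $m-2$. The claim follows from the open-closed triangle.

If $a \leq -k$, then $\Iw_xL_y = u_\alpha(z^a\cO)L_y$ meets $Z$ in $\rS_y \cap Z$, and $|y-x|-|x|=m-2k$. If $a>m-k$, then $\Iw_xL_y=u_{-\alpha}(z^{1-a}\cO)L_y$ meets $Z$ in $\rS_y^- \cap Z$, and $|y-x|-|x|=2k-m$. In both cases we obtain $\bk$ in degree $0$. The remaining case is Lemma~\ref{lem:first}\eqref{it:stalk}.
\end{proof}

\section{Stalks of long convolution products}
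\label{sec:long}

\subsection{Generating series}
\label{ss:series}

Fix an integer $d \geq 0$, and set
\[
D = \{\gamma \in \bY \mid \gamma \succeq 0, \ \hgt(\gamma) \leq d\}.
\]
Note that $|\la \gamma,\alpha\ra| \leq 3d$ for all $\gamma \in D$ and $\alpha \in \fR_+$. The \emph{series} of a family of complexes $(V_\gamma)_{\gamma \in D}$ is $\sum_{\gamma \in D} \mathrm{p}(V_\gamma)e^\gamma$. Series are always taken modulo the terms $e^\gamma$ with $\hgt(\gamma)>d$. With $c_\alpha = (1-e^{\alpha^\vee})/(1-q^2e^{\alpha^\vee})$, we have
\begin{equation}
\label{eqn:product}
K(1) \prod_{\alpha \in \fR_+} c_\alpha = K(q^2).
\end{equation}
We also fix $\lambda \in 2\bY$ such that $\la \lambda,\alpha\ra > 12d$ for all $\alpha \in \fR_+$. We set $r=r(\lambda)$, and
\[
t_\alpha(x) = \la x,\alpha\ra / \la \lambda,\alpha\ra \qquad \text{for $x \in \bY$ and $\alpha \in \fR_+$.}
\]
Thus $t_\alpha(\lambda)=1$, and $|t_\alpha(\gamma)|<\frac14$ for $\gamma \in D$.

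\subsection{A single factor}

\begin{lem}
\label{lem:step}
Let $x \in \bY$. Assume that at most one $\alpha \in \fR_+$ satisfies $|\la x,\alpha\ra| \leq r$, and that each $t_\alpha(x)$ is at distance at least $\frac14$ from $\Z$. Then the complexes $\Phi_{x,\lambda-\gamma}(\cI_!(\lambda))$, for $\gamma \in D$, are even, and their series is
\[
K(1) \prod_{\substack{\alpha \in \fR_+ \\ 0<t_\alpha(x)<1}} c_\alpha .
\]
\end{lem}

\begin{proof}
Choose a Borel subgroup containing $T$ whose roots are nonpositive on $x$. All its simple roots except at most one take values $<-r$ on $x$. So it lies in a parabolic subgroup $P=MN$ to which Lemma~\ref{lem:Levi} applies, with $M$ of semisimple rank one. Let $\alpha \in \fR_+$ be the positive root of $M$. Since $r \geq \la \lambda,2\rho\ra$, no root other than $\alpha$ can occur in the product above.

We now filter $V=\sV(\lambda)$ as an $M^\vee_\bk$-module. Consider the PBW monomials that do not involve $\alpha^\vee$ and have weight in $-D$. Let $-\delta_1,\dots,-\delta_s$ be their weights, ordered so that $\hgt(\delta_j)$ is nondecreasing, and let $v_1,\dots,v_s$ be their values on a highest weight vector. Thus
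\begin{equation}
\label{eqn:delta}
\textstyle\sum_j e^{\delta_j} = K(1)(1-e^{\alpha^\vee}).
\end{equation}
Let $V_j$ be the $M^\vee_\bk$-submodule generated by $v_1,\dots,v_j$. Putting $\alpha^\vee$ leftmost in the PBW monomials, we see that $V_{j-1}$ contains $V_{\lambda-\gamma}$ whenever $\hgt(\gamma)<\hgt(\delta_j)$, and that $V/V_s$ has no weight in $\lambda-D$. So $V_j/V_{j-1}$ is a quotient of the Weyl module $\sV^M(\lambda-\delta_j)$. For $\gamma \in D$, by~\eqref{eqn:delta} and~\eqref{eqn:Weyl} we have
\[
\textstyle\sum_j \dim \sV^M(\lambda-\delta_j)_{\lambda-\gamma} \leq \cP(\gamma,1) = \dim V_{\lambda-\gamma}.
\]
Hence the kernels of the surjections $\sV^M(\lambda-\delta_j) \to V_j/V_{j-1}$ have no weight in $\lambda-D$ either.

Fix $\gamma \in D$. All weights of these kernels and of $V/V_s$ are $\preceq \lambda$, so none of them is $\succeq \lambda-\gamma$. By~\eqref{eqn:closure}, the corresponding sheaves on $\Gr_M$ do not have $L_{\lambda-\gamma}$ in their support. Using Lemma~\ref{lem:first}\eqref{it:support}, Lemma~\ref{lem:Levi} and (B), we deduce that $\Phi_{x,\lambda-\gamma}(\cI_!(\lambda))$ is an iterated extension of the complexes
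\[
\Phi^M_{x,\lambda-\gamma}\bigl(\cI^M_!(\lambda-\delta_j)\bigr), \qquad \text{for the pairs $(j,k)$ with $k \geq 0$ and $\gamma=\delta_j+k\alpha^\vee$.}
\]

These are computed by Lemma~\ref{lem:rank-one}. In its notation, and with $l=\la \lambda,\alpha\ra$, we have $k \leq d<l/4$, and both $m$ and $m-2k$ differ from $l$ by less than $l/4$. If $0<t_\alpha(x)<1$, then $l/4 \leq a \leq 3l/4$, and we obtain $\bk[2k]$. Otherwise $a \leq -l/4$ or $a \geq 5l/4$, and we obtain $\bk$. So our complexes are even, and their series is~\eqref{eqn:delta} divided by $1-q^2e^{\alpha^\vee}$ in the first case, and by $1-e^{\alpha^\vee}$ in the second.
\end{proof}

\subsection{Many factors}

\begin{prop}
\label{prop:long}
Let $\mu \in \bY$ satisfy $\la \mu,\alpha\ra > r+3d$ for all $\alpha \in \fR_+$. Let $n$ be large enough, and set
\[
\cK = \cI_!(\lambda)^{\star n} \star \cI_!(\mu), \qquad \kappa=n\lambda+\mu.
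\]
\begin{enumerate}
\item
\label{it:long-1}
The complexes $\St_{\kappa-\gamma}(\cK)$, for $\gamma \in D$, are even, with series $K(1)^nK(q^2)$.
\item
\label{it:long-2}
If the complexes $\St_{\mu-\gamma}(\cI_!(\mu))$, for $\gamma \in D$, are even, then their series is $K(q^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma \in D$, and let $x$ be such that $x$ and $\kappa-\gamma-x$ are dominant. By Lemmas~\ref{lem:first} and~\ref{lem:paths}, $\St_{\kappa-\gamma}(\cK)$ is an iterated extension of the complexes
\begin{equation}
\label{eqn:paths}
\Bigl( \bigotimes_{i=0}^{n-1} \Phi_{x-y_i,\,\lambda-\gamma_i}(\cI_!(\lambda)) \Bigr) \otimes \Phi_{x-y_n,\,\mu-\gamma_n}(\cI_!(\mu)),
\end{equation}
one for each decomposition $\gamma=\gamma_0+\cdots+\gamma_n$ with all $\gamma_i \succeq 0$. Here
\[
y_i = i\lambda-(\gamma_0+\cdots+\gamma_{i-1}) \ \in \ i\lambda-D.
\]
The two parts of the proposition correspond to two choices of $x$.

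\eqref{it:long-1} The linear forms $t_\alpha$ are pairwise distinct. Rescaling a generic rational point of the dominant chamber, we find $\xi \in \bY$ such that the $t_\alpha(\xi)$ are positive integers whose pairwise distances exceed $2r+1$. Take
\[
x=\xi+\lambda/2.
\]
Then $x$ is dominant, and so is $\kappa-\gamma-x$ for $n$ large. For all $i$ and $\alpha$ we have
\begin{equation}
\label{eqn:position}
\bigl| t_\alpha(x-y_i) - \bigl( t_\alpha(\xi)-i+\tfrac12 \bigr) \bigr| < \tfrac14 .
\end{equation}
So $t_\alpha(x-y_i)$ is at distance at least $\frac14$ from $\Z$. Moreover, for a given $i$ at most one $\alpha$ satisfies $|t_\alpha(x-y_i)| \leq r$, and a fortiori at most one satisfies $|\la x-y_i,\alpha\ra| \leq r$. Thus Lemma~\ref{lem:step} applies to the first $n$ factors in~\eqref{eqn:paths}.

By~\eqref{eqn:position} we have $0<t_\alpha(x-y_i)<1$ iff $i=t_\alpha(\xi)$. Hence the factor of index $i<n$ is even, and its polynomial is the coefficient of $e^{\gamma_i}$ in $K(1)c_\alpha$ if $i=t_\alpha(\xi)$ for some $\alpha$, and in $K(1)$ otherwise. For $n$ large, each $t_\alpha(\xi)$ is less than $n$, and $\la x-y_n,\alpha\ra<-r(\mu)$ for all $\alpha \in \fR_+$. By Lemma~\ref{lem:Levi} and~\eqref{eqn:Weyl}, the last factor is then concentrated in degree $0$, of dimension $\cP(\gamma_n,1)$. Summing over all decompositions of $\gamma$, we find that the stalks are even, with series $K(1)^{n+1}\prod_\alpha c_\alpha$. We conclude using~\eqref{eqn:product}.

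\eqref{it:long-2} Now take $x=\kappa-\gamma$. Then $x-y_i \in (n-i)\lambda+\mu-D$ has pairing $>r$ with every positive root. By Lemma~\ref{lem:Levi} and~\eqref{eqn:Weyl}, the factor of index $i<n$ in~\eqref{eqn:paths} is concentrated in degree $0$, of dimension $\cP(\gamma_i,1)$. Since $x-y_n=\mu-\gamma_n$, the last factor is $\St_{\mu-\gamma_n}(\cI_!(\mu))$ by Lemma~\ref{lem:first}\eqref{it:stalk}. If these stalks are even, with series $\sigma$, it follows that the series in~\eqref{it:long-1} equals $K(1)^n\sigma$. As $K(1)$ is invertible, $\sigma=K(q^2)$.
\end{proof}

\section{The Gaitsgory sheaf}
\label{sec:Gaits}

\subsection{Construction}
\label{ss:construction}

We say that a spherical sheaf $\cF$ has \emph{highest weight} $\eta \in \bY_+$ if it is supported on $\overline{\Gr^\eta}$ and restricts to $\underline{\bk}[\la \eta,2\rho\ra]$ on $\Gr^\eta$. Highest weights add under convolution. For such $\cF$ we set $\cF^\flat = z^{-\eta} \cdot \cF[\la \eta,2\rho\ra]$, where the dot denotes translation, so that
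\[
\Co_\nu(\cF^\flat) \cong \Co_{\eta+\nu}(\cF), \qquad \Wt_\nu(\cF^\flat) \cong \Wt_{\eta+\nu}(\cF).
\]
For $\mu \in \bY_+$ we set $\cG_\mu = \cI_*(\mu)^\flat$. This complex is supported on $\overline{\rS_0}$ by~\eqref{eqn:closure}, and is equivariant under $\Loop^+T \ltimes z^{-\mu}\Loop^+Uz^\mu$.

Each $\cF$ of highest weight $\eta$ gives rise to $T$-equivariant morphisms
\begin{equation}
\label{eqn:transition}
\cG_\mu \longrightarrow (\cF \star \cI_*(\mu))^\flat \longrightarrow \cG_{\eta+\mu}.
\end{equation}
Indeed, since $\Co_0(\cF^\flat)=\bk$, adjunction provides a morphism from the skyscraper sheaf at $L_0$ to $\cF^\flat$. Convolving it with $\cI_*(\mu)$, translating and shifting, we obtain the first arrow. The second one comes from the morphism $\cF \star \cI_*(\mu) \to \cI_*(\eta+\mu)$ that is the identity over $\Gr^{\eta+\mu}$. Both arrows induce isomorphisms on $\Co_0$. For the first one, this is because the fiber of the convolution map over $L_{\eta+\mu}$ meets the support of $\cF \mathbin{\widetilde{\boxtimes}} \cI_*(\mu)$ only in the point $[z^\eta:L_\mu]$.

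The compositions~\eqref{eqn:transition} for $\cF=\cI_*(\eta)$ are the transition morphisms in Gaitsgory's definition
\[
\Gaits = \colim_{\mu \in \bY_+} \cG_\mu .
\]
The colimit can be taken along the cofinal sequence of multiples of $2\rho^\vee$, for which no higher coherence data are needed. It is equivariant under $\Loop^+T \ltimes \Loop U$, and it agrees with the object defined in~\cite[\S 8.1]{adr}; see~\S\ref{ss:comparison}.

\subsection{Stabilization}

Fix $d$ and $D$ as in~\S\ref{ss:series}.

\begin{lem}
\label{lem:stable}
Let $\mu,\mu'$ be sufficiently dominant (in terms of $d$ only), and let $f : \cG_\mu \to \cG_{\mu'}$ be a $T$-equivariant morphism such that $\Co_0(f)$ is invertible. Then $\Co_\nu(f)$ and $\Wt_\nu(f)$ are invertible for all $\nu \in -D$.
\end{lem}

\begin{proof}
By~\S\ref{ss:orbits} there is a subgroup $H$ of the form $z^{-\theta}\Loop^+Uz^\theta$ such that $\rS^-_\nu \cap \rS_\eta \subset H L_\eta$ for all $\nu,\eta \in -D$. We take $\mu,\mu'$ so dominant that $\cG_\mu$ and $\cG_{\mu'}$ are $H$-equivariant, and that $\mu-D$ and $\mu'-D$ lie in $\bY_+$. Let $\cE$ be the fiber of $f$. We prove that $\Co_\nu(\cE)=\Wt_\nu(\cE)=0$ by induction on $\hgt(-\nu)$.

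Let $\nu \prec \eta \preceq 0$. The $!$-restriction of $\cE$ to the affine space $HL_\eta$ has locally constant cohomology sheaves, and its costalk at $L_\eta$ vanishes by induction, so it is zero. Since $\cE$ is supported on $\overline{\rS_0}$, it follows that the $!$-restriction of $\cE$ to $\rS_\nu^-$ is supported on $\rS^-_\nu \cap \rS_\nu=\{L_\nu\}$. By (C) we deduce that
\[
\Wt_\nu(\cE) \cong \Co_\nu(\cE).
\]

If $\nu=0$, the right-hand side vanishes by assumption. Assume that $\nu \neq 0$. By (A), the left-hand side is concentrated in degrees $0$ and $1$. On the other hand, the triangle
\[
\cI_*(\mu) \to j_*\underline{\bk}[\la \mu,2\rho\ra] \to {}^{\mathrm{p}}\tau_{>0}\bigl(j_*\underline{\bk}[\la \mu,2\rho\ra]\bigr)
\]
shows, as in~\cite[\S 6.7]{adr}, that the $!$-restriction of $\cI_*(\mu)$ to $\Gr^{\mu+\nu}$ lies in perverse degrees $\geq 2$. As $\mu+\nu$ is dominant, this means that $\Co_\nu(\cG_\mu)$ lies in degrees $\geq 2$. The same holds for $\mu'$, hence for $\Co_\nu(\cE)$. So both sides vanish.
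\end{proof}

\subsection{Stalks and costalks}

Let $\bi_\nu : \rS_\nu \to \Gr$ be the inclusion. By equivariance, each of $(\bi_\nu)^*\Gaits$ and $(\bi_\nu)^!\Gaits$ has underlying complex $V \otimes \omega_{\rS_\nu}[-\la \nu,2\rho\ra]$ for some complex of vector spaces $V$, see~\cite[Proposition~1.3.5]{gaitsgory}. The rank of its $n$-th perverse cohomology is, by definition, $\dim \mathsf{H}^n(V)$. Now the costalk of $\omega_{\rS_\nu}$ at $L_\nu$ is $\bk$, and $\RGc(\rS_\nu,\omega_{\rS_\nu})=\bk$ because $\rS_\nu$ is an increasing union of affine spaces. Therefore
\begin{equation}
\label{eqn:ranks}
\begin{aligned}
\rank \pH^n((\bi_\nu)^*\Gaits) &= \dim \mathsf{H}^n(\Wt_\nu(\Gaits)), \\
\rank \pH^n((\bi_\nu)^!\Gaits) &= \dim \mathsf{H}^n(\Co_\nu(\Gaits)).
\end{aligned}
\end{equation}

The next statement is~\cite[Theorem~8.2]{adr}, except that part~\eqref{it:main-3} is proved there in good characteristic only.

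\begin{thm}
\label{thm:main}
Let $\bk$ be of any characteristic, and let $\nu \in \bY$.
\begin{enumerate}
\item
\label{it:main-1}
The support of $\Gaits$ is contained in $\overline{\rS_0}$. The rank of $\pH^n((\bi_\nu)^*\Gaits)$ is $\cP(-\nu,1)$ for $n=0$, and $0$ for $n \neq 0$.
\item
\label{it:main-2}
The rank of $\pH^0((\bi_\nu)^!\Gaits)$ is $1$ for $\nu=0$, and $0$ for $\nu \neq 0$. Moreover $\pH^1((\bi_\nu)^!\Gaits)=0$.
\item
\label{it:main-3}
We have
\[
\sum_{n \in \Z} \rank\bigl( \pH^n((\bi_\nu)^!\Gaits) \bigr) \cdot q^n = \cP(-\nu,q^2).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Each $\cG_\mu$ is supported on $\overline{\rS_0}$, hence so is $\Gaits$, and we may assume that $\nu \preceq 0$. Take $d=\hgt(-\nu)$, and let $D$, $\lambda$, $r$ be as in~\S\ref{ss:series}. Choose $\mu$ dominant enough for Proposition~\ref{prop:long} and Lemma~\ref{lem:stable}. The functors $\Wt_\nu$ and $\Co_\nu$ commute with colimits, so Lemma~\ref{lem:stable} gives
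\[
\Wt_\nu(\Gaits) \cong \Wt_{\mu+\nu}(\cI_*(\mu)), \qquad \Co_\nu(\Gaits) \cong \Co_{\mu+\nu}(\cI_*(\mu)).
\]
Part~\eqref{it:main-1} now follows from~\eqref{eqn:ranks}, (A) and~\eqref{eqn:Weyl}.

Let $n$, $\cK$ and $\kappa$ be as in Proposition~\ref{prop:long}. For $\cF=\cI_*(\lambda)^{\star n}$, the morphisms~\eqref{eqn:transition} read
\[
\cG_\mu \longrightarrow (\mathbb{D}\cK)^\flat \longrightarrow \cG_\kappa,
\]
where $\mathbb{D}$ is Verdier duality. Let $\gamma \in D$. By Lemma~\ref{lem:stable} their composition induces an isomorphism on $\Co_{-\gamma}$, so $\Co_{\mu-\gamma}(\cI_*(\mu))$ is a retract of $\Co_{\kappa-\gamma}(\mathbb{D}\cK)$. Dually, $\St_{\mu-\gamma}(\cI_!(\mu))$ is a retract of $\St_{\kappa-\gamma}(\cK)$, hence is even by Proposition~\ref{prop:long}\eqref{it:long-1}. Proposition~\ref{prop:long}\eqref{it:long-2} then gives
\begin{equation}
\label{eqn:stable-stalks}
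\mathrm{p}\bigl(\St_{\mu-\gamma}(\cI_!(\mu))\bigr) = \cP(\gamma,q^2).
\end{equation}
Taking $\gamma=-\nu$ and dualizing, we obtain~\eqref{it:main-3}. Part~\eqref{it:main-2} is read off from the coefficients of $q^0$ and $q^1$.
\end{proof}

\begin{rmk}
By~\eqref{eqn:stable-stalks}, for fixed $\gamma$ and sufficiently dominant $\mu$, the stalk of $\cI_!(\mu)$ at $L_{\mu-\gamma}$ has the same graded dimension as in characteristic $0$. So the conclusion of the Mirkovi\'c--Vilonen conjecture holds in this range for bad primes too.
\end{rmk}

\subsection{Comparison of the two definitions}
\label{ss:comparison}

In~\cite{adr} the Gaitsgory sheaf is introduced as the colimit of the objects
\[
\cM_\mu = \Av\bigl(\nabla_{t_{-\mu}} \star^{\Iw} \cI_*(\mu)\bigr),
\]
and is identified with Gaitsgory's colimit in~\cite[\S 8.3]{adr}. This identification is formal; we give a direct argument for completeness. Here $\Av$ is left adjoint to the inclusion of $(\Loop^+T \ltimes \Loop U)$-equivariant sheaves into $\Loop^+T$-equivariant sheaves. (Its restriction to $\Iw$-equivariant sheaves is the functor denoted $\mathrm{Ras}^{-1}$ in~\cite{adr}.) The object $\nabla_{t_{-\mu}}$ is the convolution inverse of the standard perverse sheaf $\Delta_{t_\mu}$ attached to the cell $\Iw z^\mu\Iw/\Iw$ of the affine flag variety.

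For $\eta \in \bY_+$, the cell $\Iw z^\eta\Iw/\Iw$ is a single $\Loop^+U$-orbit, of dimension $\la \eta,2\rho\ra$. So for any $\Iw$-equivariant $\cF$, the inclusion of its base point induces a morphism
\begin{equation}
\label{eqn:average}
z^\eta \cdot \cF[-\la \eta,2\rho\ra] \longrightarrow \Delta_{t_\eta} \star^{\Iw} \cF
\end{equation}
which exhibits the target as the $!$-average of the source along $\Loop^+U$. In particular $\Av$ makes it invertible. Since $\Av$ commutes with translation by $z^\eta$, the case where $\eta=\mu$ and $\cF=\nabla_{t_{-\mu}} \star^{\Iw} \cI_*(\mu)$ gives $\cM_\mu \cong \Av(\cG_\mu)$.

The transition morphism $\cM_\mu \to \cM_{\eta+\mu}$ of~\cite{adr} is induced by the composition of adjunction morphisms
\[
\Delta_{t_\eta} \star^{\Iw} \cI_*(\mu) \longrightarrow \cI_*(\eta) \star \cI_*(\mu) \longrightarrow \cI_*(\eta+\mu).
\]
Precomposing it with~\eqref{eqn:average} gives, up to translation and shift, the transition morphism of~\S\ref{ss:construction}. Thus the system $(\cM_\mu)$ is the image of $(\cG_\mu)$ under $\Av$. As $\Av$ commutes with colimits and $\Gaits$ is already equivariant, we conclude that $\colim_\mu \cM_\mu \cong \Av(\Gaits) \cong \Gaits$.

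\end{document}
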